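\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\F}{\mathbf F_p}
\newcommand{\hh}{\widehat h}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\begin{document}
\pagestyle{plain}
\title{Lehmer's Problem for the Carlitz Module:\\ Bounds Independent of the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
Running head:\quad ``Lehmer's Problem''

\begin{abstract}
We consider non-torsion integral points of the Carlitz module over $\F[\theta]$, $p$ a prime. We prove that the square roots of the local heights of the conjugates of such a point have sum at least $(2p^5)^{-1/2}$, whatever the degree. We also prove that a point of degree $D$ with $m$ conjugates outside the Julia set has canonical height at least $c/(Dm^\delta)$, where $c>0$ and $\delta<1/2$ depend only on $p$. The proofs follow a logarithmic differential through the tree of disks surrounding the Julia set. The bound $c/D$ conjectured by Denis remains open in general.
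\end{abstract}

\section{INTRODUCTION}

Fix a prime $p$, and put $A=\F[\theta]$, $k=\F(\theta)$, $u=1/\theta$. The completion of $k$ at infinity is $K=\F((u))$, with ring of integers $O=\F[[u]]$. We normalize the absolute value by $|u|=1/p$ and extend it to an algebraic closure $\overline K$. All logarithms are to the base $p$.

The Carlitz module attaches to each $a\in A$ an additive polynomial $C_a\in A[x]$ by the rules
$$
C_1(x)=x,\quad C_\theta(x)=\theta x+x^p,\quad C_{a+b}=C_a+C_b,\quad C_{ab}=C_a\circ C_b
$$
(see \cite{Go}, Chapter 3). Denis \cite{De} introduced the canonical height
$\hh(\alpha)=\lim p^{-n}h(C_{\theta^n}(\alpha))$ of an element $\alpha$ algebraic over $k$; here $h$ is the absolute logarithmic Weil height, with $h(\theta)=1$. It vanishes only at torsion points, and $\hh(C_a(\alpha))=p^{\deg a}\hh(\alpha)$. The analog of Lehmer's conjecture \cite{Le}, proposed by Denis, asserts that
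\begin{equation}\label{lehmer}
D\,\hh(\alpha)\ge c>0
\end{equation}
for all non-torsion $\alpha$, where $D=[k(\alpha):k]$.

If $\alpha$ has a pole at a finite place, then $C_\theta$ multiplies its order by $p$, so that (\ref{lehmer}) holds with $c=1$. Thus the problem concerns elements integral over $A$. For them
\begin{equation}\label{local}
D\,\hh(\alpha)=\sum_{i=1}^Dg(\alpha_i),\qquad
g(x)=\lim_{n\to\infty}p^{-n}\log\max\bigl(1,|C_{\theta^n}(x)|\bigr),
\end{equation}
where $\alpha_1,\ldots,\alpha_D\in\overline K$ are the roots of the minimal polynomial of $\alpha$, listed with multiplicities. The zero set of $g$ is the Julia set of $C_\theta$, and it takes the place of the unit circle. We call $\alpha_i$ {\it escaping} if $g(\alpha_i)>0$, and denote by $m$ the number of such indices $i$.

Following Dobrowolski's work on algebraic numbers \cite{Do}, Denis \cite{De} bounded the left-hand side of (\ref{lehmer}) from below by a constant multiple of $(\log\log D/\log D)^3$, under a separability assumption. Bounds for more general Drinfeld modules were given by Ghioca \cite{Gh}, Demangos \cite{Dm}, and Bosser and Galateau \cite{BG}. David and Pacheco \cite{DP} treated points generating abelian extensions. The general estimates for $D\,\hh(\alpha)$ in these papers deteriorate as $D$ grows, even when $m$ stays small. The same is true over $\mathbb Q$, where Lehmer's conjecture is open already for Salem numbers, which have a single conjugate outside the closed unit disk (see \cite{Sm}).

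Here we obtain two estimates whose right-hand sides do not involve $D$. The first (Theorem 2) is
\begin{equation}\label{first}
\sum_{i=1}^D\sqrt{g(\alpha_i)}\ge\frac1{\sqrt{2p^5}}
\end{equation}
for every non-torsion integral $\alpha$. By (\ref{local}), the conjecture of Denis is an inequality of this kind without the square roots. The second (Theorem 3) is
\begin{equation}\label{second}
D\,\hh(\alpha)\ge c\,m^{-\delta},\qquad \delta=\delta(p)<\tfrac12 .
\end{equation}
Neither requires separability. Each implies (\ref{lehmer}) for the counterparts of Salem numbers, and (\ref{second}) is stronger than the bound of Dobrowolski type for large $D$ and $m\le(\log D)^6$. We do not prove (\ref{lehmer}) in full, and our argument needs the constant field to be prime.

We start from a congruence between the polynomials whose roots are $C_{P^s}(\alpha_i)$ and $C_{P^{s-1}}(\alpha_i)$, where $P\in A$ is irreducible. Congruences of this type underlie \cite{Do} and Dimitrov's proof of the Schinzel--Zassenhaus conjecture \cite{Di}; the form we need goes back to Coleman \cite{Co}. The ratio $F$ of the two polynomials can be large near the Julia set, but $dF/F$ is bounded there independently of the degree. We track $dF/F$ from each disk to the $p$ smaller disks inside it, using the classical formulas for the blow-up of a differential form (see \cite{Se}). In characteristic $p$ some of these steps involve a loss. We control it by a divisibility argument modelled on Moh's stability theorem in resolution of singularities \cite{Mo}; see also \cite{Ha}.

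\section{THE LOCAL HEIGHT}

Choose $\lambda\in\overline K$ with $\lambda^{p-1}=-\theta$. In the variable $y=x/\lambda$ the map $C_\theta$ becomes
$$
\psi(y)=\frac{y-y^p}{u}.
$$
If $|y|\le1$ and $y\notin O$, we define the {\it level} of $y$, and also of $x=\lambda y$, as the integer $l\ge0$ for which
$$
p^{-l-1}<\dist(y,O)\le p^{-l}.
$$

\begin{lem}
If $y\in O$, then $g(\lambda y)=0$. If $|y|>1$, then
$g(\lambda y)=\log|y|+\frac1{p-1}$. If $y$ has level $l$, then
\begin{equation}\label{level}
p^{-l}<p(p-1)\,g(\lambda y).
\end{equation}
\end{lem}

{\it Proof}. The first two assertions follow from $\psi(O)\subset O$ and from the equality $|\psi(y)|=p|y|^p$, valid for $|y|>1$.

For $b\in\F$, the map $\psi$ multiplies distances by $p$ on the disk $|y-b|<1$, and it maps $b+uO$ onto $O$. Hence it sends a point of level $l\ge1$ to a point of level $l-1$. If $y$ has level $0$, then $|y-y^p|=\prod_b|y-b|>1/p$, so $|\psi(y)|>1$. Consequently, for a point of level $l$,
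$$
p^{l+1}g(\lambda y)=g(\lambda\psi^{l+1}(y))>\frac1{p-1}.\quad\blacksquare
$$

\medskip
For $a\ne0$ the polynomial $C_a$ has degree $p^{\deg a}$ and commutes with $C_\theta$. Therefore
\begin{equation}\label{hom}
g(C_a(x))=p^{\deg a}g(x).
\end{equation}

\section{A LOGARITHMIC DIFFERENTIAL}

By a {\it disk of level} $l\ge0$ we mean a set
$$
\Delta=\{y\in\overline K:\ |y-c|\le p^{-l}\},\qquad c\in\F[u],\ \deg_u c<l.
$$
Its coordinate is $z=u^{-l}(y-c)$. Its {\it successors} $\Delta_b$, $b\in\F$, are the disks of level $l+1$ with centers $c+bu^l$. Their coordinates $z'$ are given by $z=b+uz'$. The disk of level $0$ is denoted by $\Delta^0$.

Let $\mathcal R=\F[u,u^{-1}][y]$; note that $\mathcal R=\F[u,u^{-1}][z]$ for every disk. Throughout this section $G_1,G_2\in\mathcal R$ are non-zero, and $F=G_2/G_1$ is not a $p$-th power in $\F(u,y)$. Differentials are taken over $\F$, in both variables. Then
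$$
G=G_1G_2,\qquad \eta=G_1\,dG_2-G_2\,dG_1,\qquad \omega=\frac{dF}F=\frac\eta G
$$
are all non-zero.

Fix a disk $\Delta$, and let a bar denote reduction modulo $u$ in the coordinates $(u,z)$. There are unique expressions
\begin{equation}\label{expr}
G=u^{v(G)}E,\qquad \eta=u^{v(\eta)}\left(Q\,dz+R\,\frac{du}u\right)
\end{equation}
with $E,Q,R\in\F[u,z]$, $\overline E\ne0$ and $(\overline Q,\overline R)\ne(0,0)$. Put
$$
n=\deg\overline E,\qquad w=\max(\deg\overline Q+1,\deg\overline R),\qquad a=v(\eta)-v(G),
$$
where $\deg0=-\infty$. Thus $w\ge0$, and $n$ is the number of roots of $G$ in $\Delta$. Roots are always counted with multiplicities. Let $e=e(\Delta)$ be the number of roots which lie in $\Delta$ but in none of its successors. We call $\Delta$ {\it dicritical} if $\overline R=0$, and set $\varepsilon=1$ in that case and $\varepsilon=0$ otherwise. The quantity to be studied is the integer
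\begin{equation}\label{Phi}
\Phi=\Phi(\Delta)=n-w-(p-1)(a+1).
\end{equation}
A subscript $b$ will indicate the same quantities for $\Delta_b$.

We need two properties of $a$. First, $F$ is a power of $u$ times a unit of the localization of $\F[u,z]$ at $(u)$. The derivations $\partial_z$ and $u\partial_u$ preserve this local ring, so $a\ge0$. In particular,
\begin{equation}\label{upper}
\Phi\le n.
\end{equation}
Secondly, $d\omega=0$, that is $\partial_z(u^aR/E)=u\partial_u(u^aQ/E)$. Dividing by $u^a$ and reducing, we get
$\partial_z(\overline R/\overline E)=a\overline Q/\overline E$. Hence
\begin{equation}\label{div}
p\mid a\quad\mbox{if $\Delta$ is dicritical.}
\end{equation}

\begin{lem}
If $\Delta$ is not dicritical, then
\begin{equation}\label{N}
\sum_b\Phi_b\ge p(\Phi-e).
\end{equation}
If $\Delta$ is dicritical, then there are integers $r_b$ such that
\begin{equation}\label{D}
\sum_br_b\ge\Phi-e,\qquad \Phi_b\ge1+p(r_b-1+\varepsilon_b).
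\end{equation}
\end{lem}

{\it Proof}. Fix $b$, put $\zeta=z-b=uz'$, and denote by $E^{(i)},Q^{(i)},R^{(i)}$ the homogeneous components of degree $i$ in $(\zeta,u)$. If $E^{(i)}$ is the first non-zero component of $E$, then $E=u^i(E^{(i)}(z',1)+\cdots)$, the dots standing for multiples of $u$. Therefore
\begin{equation}\label{vG}
v_b(G)-v(G)=i\ge n_b.
\end{equation}

Let $\mu=\mu_b\ge0$ be the least integer with $(Q^{(\mu-1)},R^{(\mu)})\ne(0,0)$, where $Q^{(-1)}=0$. Since $dz=u\,dz'+\zeta\,du/u$, the form $Q\,dz+R\,du/u$ equals
\begin{equation}\label{blow}
u^\mu\left\{\bigl(Q^{(\mu-1)}(z',1)+\cdots\bigr)dz'
+\bigl(z'Q^{(\mu-1)}(z',1)+R^{(\mu)}(z',1)+\cdots\bigr)\frac{du}u\right\}.
\end{equation}
The two coefficients in braces do not both vanish modulo $u$. Thus $v_b(\eta)-v(\eta)=\mu_b$ and $w_b\le\mu_b$. Together with (\ref{vG}) this gives $a_b\le a+\mu_b-n_b$, whence
\begin{equation}\label{Phib}
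\Phi_b\ge p(n_b-\mu_b)-(p-1)(a+1).
\end{equation}
Note also that $\sum_bn_b=n-e$.

If $\overline R\ne0$, then $\mu_b$ does not exceed the order of vanishing of $\overline R$ at $b$, so $\sum_b\mu_b\le w$. Summing (\ref{Phib}) we obtain (\ref{N}).

Now let $\overline R=0$, and let $\nu_b$ be the order of vanishing of $\overline Q$ at $b$. Then $\sum_b\nu_b\le w-1$ and $\mu_b\le\nu_b+1$. If $\mu_b=\nu_b+1$, then $Q^{(\mu-1)}$ contains the monomial $\zeta^{\mu-1}$, while $R^{(\mu)}$ is divisible by $u$. The reduction of the second coefficient in (\ref{blow}) then has degree exactly $\mu$, and $\Delta_b$ is not dicritical. So in all cases
\begin{equation}\label{mu}
\mu_b\le\nu_b+1-\varepsilon_b.
\end{equation}
By (\ref{div}), the numbers
$$
r_b=n_b-\nu_b-1-\frac{(p-1)a}p
$$
are integers. Their sum is at least $(n-e)-(w-1)-p-(p-1)a=\Phi-e$. The second inequality in (\ref{D}) follows from (\ref{Phib}) and (\ref{mu}). $\quad\blacksquare$

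\section{ROOTS OF CONGRUENT POLYNOMIALS}

Let $P\in A$ be monic and irreducible, and let $s\ge2$. In this section $f_1,f_2\in A[x^{p-1}]$ are monic polynomials of the same degree, such that
\begin{equation}\label{hyp}
f_1\equiv f_2\pmod{P^s},\qquad f_2/f_1\notin\F(\theta,x)^p.
\end{equation}
We apply Sect. 3 to $G_i(y)=\lambda^{-\deg f_i}f_i(\lambda y)$. These polynomials are monic and belong to $\mathcal R$, because $\lambda^{p-1}=-1/u$. The field $\F(\lambda,x)$ is separable over $\F(\theta,x)$, so $F=f_2/f_1=G_2/G_1$ is not a $p$-th power in it, nor in its subfield $\F(u,y)$. Put
$$
N=(p-1)(s-1)\deg P.
$$

\begin{lem}
If all the roots of $f_1f_2$ lie in the disk $|x|\le|\lambda|$, then $\Phi(\Delta^0)\ge N$.
\end{lem}

{\it Proof}. Let $X=x^{p-1}=-y^{p-1}/u$. By (\ref{hyp}), $F\in1+P^sX^{-1}A[[X^{-1}]]$. Therefore
$$
\omega=\sum_{j=1}^\infty X^{-j}\left(\sigma_j\frac{dX}X+\tau_j\frac{d\theta}\theta\right),
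\qquad \sigma_j\in P^sA,\quad \tau_j\in\theta P^{s-1}A.
$$
Whenever $(\sigma_j,\tau_j)\ne(0,0)$, the number $d_j=\max(\deg\sigma_j,\deg\tau_j)$ is at least $(s-1)\deg P+1$. As $dX/X=-dy/y-du/u$ and $d\theta/\theta=-du/u$, we have
\begin{equation}\label{series}
\omega=-\sum_{j=1}^\infty(-u)^jy^{-(p-1)j}\left(\sigma_j\frac{dy}y+(\sigma_j+\tau_j)\frac{du}u\right).
\end{equation}
The smaller of the $u$-adic orders of the two coefficients of $y^{-(p-1)j}$ is $j-d_j$.

On $\Delta^0$ we have $z=y$. The assumption on the roots means that $G$ is a monic polynomial over $\F[u]$. Hence $E=G$, and
$$
\omega=u^a\left(\frac{yQ}G\,\frac{dy}y+\frac RG\,\frac{du}u\right).
$$
The expansions of $yQ/G$ and $R/G$ in powers of $1/y$ have coefficients in $\F[u]$. In at least one of them the coefficient of $y^{w-n}$ is non-zero modulo $u$. Comparison with (\ref{series}) shows that $n-w=(p-1)j$ and $a=j-d_j$ for some $j$. Then $\Phi(\Delta^0)=(p-1)(d_j-1)\ge N$. $\quad\blacksquare$

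\medskip
Write $\varphi(\xi)=\xi^+=\max(\xi,0)$, and let $T$ act on functions of a real variable by
$$
(T\chi)(\xi)=\frac1p\chi(\xi)+\frac{p-1}p\chi(\xi-p).
$$
Thus
\begin{equation}\label{binom}
(T^t\varphi)(\xi)=p^{-t}\sum_{i=0}^t\binom ti(p-1)^i(\xi-pi)^+.
\end{equation}

\begin{teo}
Assume (\ref{hyp}), and suppose that all the roots of $f_1f_2$ lie in the disk $|x|\le|\lambda|$. Let $e_l$ be the number of these roots having level $l$. Then for every integer $t\ge0$
\begin{equation}\label{main}
(T^t\varphi)(N)\le\sum_{l<2t}p^{-l}e_l+p^{\frac12-t}\sum_{l\ge2t}p^{-l/2}e_l.
\end{equation}
\end{teo}

{\it Proof}. We write $\sum_{(l)}$ for a sum over all the disks of level $l$, so that $\sum_{(l)}e(\Delta)=e_l$. The levels below $2t$ and the remaining ones are treated separately.

Let $\chi$ be a convex combination of the functions $(\xi-pi)^+$, $i=0,1,\ldots$. It is convex, non-decreasing and $1$-Lipschitz, and
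\begin{equation}\label{mono}
\chi(\xi-p)\le(T\chi)(\xi)\le\chi(\xi).
\end{equation}
If $\Delta$ is not dicritical, then (\ref{N}) and convexity give
\begin{equation}\label{chiN}
\frac1p\sum_b\chi(\Phi_b)\ge\chi(\Phi)-e.
\end{equation}
If $\Delta$ is dicritical, then
\begin{equation}\label{chiD}
\frac1p\sum_b\chi(\Phi_b-p\varepsilon_b)\ge(T\chi)(\Phi)-e.
\end{equation}
It suffices to check this for $\chi(\xi)=(\xi-pi)^+$. For any integer $r$,
\begin{equation}\label{int}
(1+p(r-1))^+=r^++(p-1)(r-1)^+.
\end{equation}
Using (\ref{D}), and (\ref{int}) with $r=r_b-i$, we see that the sum in (\ref{chiD}) is at least
$$
(\Phi-e-pi)^++(p-1)(\Phi-e-pi-p)^+=p\,(T\chi)(\Phi-e),
$$
which proves (\ref{chiD}).

For $j\ge0$ put $V_j(\Delta)=(T^{\lfloor(j+\varepsilon)/2\rfloor}\varphi)(\Phi)$. We claim that
\begin{equation}\label{V}
\frac1p\sum_bV_{j-1}(\Delta_b)\ge V_j(\Delta)-e,\qquad j\ge1.
\end{equation}
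If $\varepsilon=0$, take $\chi=T^{\lfloor j/2\rfloor}\varphi$. Then $V_j(\Delta)=\chi(\Phi)$, and $V_{j-1}(\Delta_b)\ge\chi(\Phi_b)$ by (\ref{mono}), so (\ref{chiN}) applies. If $\varepsilon=1$, take $\chi=T^{\lfloor(j-1)/2\rfloor}\varphi$. Then $V_j(\Delta)=(T\chi)(\Phi)$, and $V_{j-1}(\Delta_b)\ge\chi(\Phi_b-p\varepsilon_b)$ by (\ref{mono}), so (\ref{chiD}) applies.

By Lemma 3, $V_{2t}(\Delta^0)\ge(T^t\varphi)(N)$, while $V_0=\Phi^+$. Iterating (\ref{V}) we obtain
\begin{equation}\label{phase1}
(T^t\varphi)(N)\le\sum_{l<2t}p^{-l}e_l+p^{-2t}\sum_{(2t)}\Phi^+.
\end{equation}

To estimate the last sum, put $W(\Delta)=p^{(1-\varepsilon)/2}\Phi^+$. Then
\begin{equation}\label{W}
\sum_bW(\Delta_b)\ge\sqrt p\,W(\Delta)-pe.
\end{equation}
Indeed, for $\varepsilon=0$ the left-hand side is at least $\sum_b\Phi_b^+\ge p\Phi^+-pe$, by (\ref{chiN}). For $\varepsilon=1$, (\ref{D}) gives $\Phi_b^+\ge r_b^+$ when $\varepsilon_b=0$, and $\Phi_b^+\ge pr_b^+$ when $\varepsilon_b=1$. In both cases $W(\Delta_b)\ge\sqrt p\,r_b^+$, and the sum is at least $\sqrt p\,(\Phi-e)^+$. This proves (\ref{W}).

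Let $M_l=p^{-l/2}\sum_{(l)}W$. By (\ref{W}), $M_{l+1}\ge M_l-p^{(1-l)/2}e_l$. By (\ref{upper}), $M_l\le p^{(1-l)/2}\deg G\to0$ as $l\to\infty$. Hence
$$
\sum_{(2t)}\Phi^+\le p^tM_{2t}\le p^{t+\frac12}\sum_{l\ge2t}p^{-l/2}e_l.
$$
Substitution into (\ref{phase1}) yields (\ref{main}). $\quad\blacksquare$

\section{LOWER BOUNDS FOR THE HEIGHT}

Let $\alpha$ be a non-torsion point, integral over $A$, and let $\iota$ be the inseparable degree of $k(\alpha)/k$. Denote by $S$ the set of all $\gamma\alpha_i$ with $\gamma\in\F^*$. For $0\ne a\in A$ put
$$
f^{[a]}(x)=\prod_{\beta\in S}\bigl(x-C_a(\beta)\bigr)^\iota .
$$
The polynomial $f^{[1]}$ is the product of the distinct minimal polynomials of the elements $\gamma\alpha$. There are at most $p-1$ of them.

The set $S$ is a single orbit under conjugation over $k$ and multiplication by $\F^*$, and these operations commute with $C_a$. So all the fibers of the map $S\to C_a(S)$ have the same cardinality $\rho(a)$. Since $C_a$ is separable, $C_a(\alpha)$ again has inseparable degree $\iota$. Therefore $f^{[a]}$ is the $\rho(a)$-th power of a product of distinct monic irreducible polynomials over $A$. It belongs to $A[x^{p-1}]$, because $\prod_\gamma(x-\gamma\beta)=x^{p-1}-\beta^{p-1}$.

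\begin{lem}
Let $P$ be monic and irreducible, $s\ge2$, and $p\nmid\rho(P^{s-1})$. Then $f_1=f^{[P^{s-1}]}$ and $f_2=f^{[P^s]}$ satisfy (\ref{hyp}).
\end{lem}

{\it Proof}. The roots of $f_1$ and those of $f_2$ have different canonical heights. So the two polynomials are coprime, and each irreducible factor of $f_1$ enters $f_2/f_1$ with an exponent prime to $p$.

For the congruence we follow \cite{Co}. Put $Y=C_P(x)$ and $q=p^{\deg P}$. The ring $A[x]$ is free of rank $q$ over $A[Y]$. Let $\mathcal N$ and $\Tr$ be the norm and the trace. The conjugates of $x$ are its translates by the roots of $C_P$, so $\mathcal N$ takes $f^{[a]}(x)$ to $f^{[aP]}(Y)$.

It is known that $C_P(x)\equiv x^q\pmod P$ (see \cite{Go}, Chapter 3). Thus modulo $P$ the extension is purely inseparable, with constant field of $q$ elements. It follows that
$$
\mathcal Nf\equiv f(Y),\qquad \Tr f\equiv0\pmod P
$$
for every $f\in A[x]$. In particular $f^{[P]}\equiv f^{[1]}\pmod P$. For $f,f_0\in A[x]$, $f\ne0$, and $j\ge1$, we have $\mathcal Nf/f\in A[x]$ and
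$$
\mathcal N(f+P^jf_0)\equiv\mathcal Nf+P^j\Tr\left(f_0\,\frac{\mathcal Nf}f\right)\equiv\mathcal Nf\pmod{P^{j+1}}.
$$
Induction on $s$ completes the proof. $\quad\blacksquare$

\begin{teo}
For every non-torsion point $\alpha$, integral over $A$,
$$
\sum_{i=1}^D\sqrt{g(\alpha_i)}\ge\frac1{\sqrt{2p^5}}.
$$
\end{teo}

{\it Proof}. Put $\Sigma=\iota\sum_{\beta\in S}\sqrt{g(\beta)}$, so that $\Sigma\le(p-1)\sum_i\sqrt{g(\alpha_i)}$. We shall show that
\begin{equation}\label{Sigma}
p-1\le p\sqrt{p-1}\,(\sqrt p+p)\,\Sigma.
\end{equation}
This suffices, since $(p-1)(\sqrt p+1)^2\le2p^2$.

If $\rho(\theta)=p$, replace $\alpha$ by $C_\theta(\alpha)$. This divides the cardinality of $S$ by $p$ and, by (\ref{hom}), divides $\Sigma$ by $\sqrt p$. So in proving (\ref{Sigma}) we may assume that $\rho(\theta)<p$. Then Lemma 4 applies with $P=\theta$ and $s=2$, and $N=p-1$.

By (\ref{hom}), the sum of $\sqrt g$ over the roots of $f_1f_2$ equals $(\sqrt p+p)\Sigma$. If one of these roots lies outside the disk $|x|\le|\lambda|$, the sum exceeds $(p-1)^{-1/2}$ by Lemma 1, and (\ref{Sigma}) follows. Otherwise Theorem 1 with $t=0$ gives
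$p-1\le\sqrt p\sum_lp^{-l/2}e_l$, and (\ref{Sigma}) follows from (\ref{level}). $\quad\blacksquare$

\medskip
By the Cauchy inequality, Theorem 2 implies
\begin{equation}\label{weak}
D\,\hh(\alpha)\ge\frac1{2p^5m}.
\end{equation}
A congruence modulo a higher power gives a better exponent.

\begin{teo}
There are constants $c>0$ and $\delta<1/2$, depending only on $p$, such that
$$
\hh(\alpha)\ge\frac c{D\,m^\delta}
$$
for every non-torsion integral point $\alpha$ of degree $D$ with $m$ escaping conjugates. For $p=2$ one can take $\delta=0.39$.
\end{teo}

{\it Proof}. In view of (\ref{weak}) we may suppose that $m$ is large. Below, $o(1)$ refers to $m\to\infty$ and is uniform in $\alpha$. Put $H=D\,\hh(\alpha)$.

Call a monic irreducible $P$ {\it bad} if $\rho(P^j)>1$ for some $j$. Let $P_1,\ldots,P_r$ be distinct bad primes, with exponents $j_1,\ldots,j_r$, and let $a_i=P_1^{j_1}\cdots P_i^{j_i}$, $a_0=1$. Two elements of $S$ differ by a non-zero $P_i^{j_i}$-torsion point. The same is true of their images under $C_{a_{i-1}}$, because $a_{i-1}$ is prime to $P_i$. So the map $C_{a_{i-1}}(S)\to C_{a_i}(S)$ is not injective. Its fibers have equal cardinalities, whence $\rho(a_r)\ge2^r$.

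By (\ref{hom}), $g$ is constant on the fibers of $C_{a_r}$, so $2^r\le(p-1)m$. On the other hand, there are at least $p^\kappa/\kappa$ monic irreducible polynomials of degree at most $\kappa$. We can therefore choose a prime $P$ which is not bad and has degree $\kappa=O(\log\log m)$.

Let $0\le i\le t$ be integers, and put
$$
\pi(t,i)=p^{-t}\binom ti(p-1)^i\le1.
$$
Let $s\ge2$ be the least integer for which $N=(p-1)(s-1)\kappa>pi$. Then
\begin{equation}\label{s}
s\kappa\le\frac{pi}{p-1}+2\kappa,
\end{equation}
and $(T^t\varphi)(N)\ge\pi(t,i)$ by (\ref{binom}).

Take $f_1,f_2$ from Lemma 4. Their product has at most $2(p-1)m$ roots with $g>0$, and the sum of $g$ over its roots is at most $2(p-1)p^{s\kappa}H$. We deduce that
\begin{equation}\label{two}
\pi(t,i)\le2p^{3+s\kappa}H+2p^{2-2t}m.
\end{equation}
Indeed, if some root lies outside the disk $|x|\le|\lambda|$, then the first term on the right exceeds $1$, by Lemma 1. Otherwise (\ref{two}) follows from (\ref{main}) and (\ref{level}).

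Fix $\xi$ with $0<\xi<1$, and take $i=\lfloor\xi t\rfloor$. By Stirling's formula, $t^{-1}\log\pi(t,i)\to-I(\xi)$ as $t\to\infty$, where
$$
I(\xi)=1+\xi\log\xi+(1-\xi)\log(1-\xi)-\xi\log(p-1)\in[0,1].
$$
Let $t$ be the least positive integer with $p^{2t}\pi(t,i)\ge4p^2m$. Then
$$
\log m=(2-I(\xi)+o(1))\,t,
$$
and the last term in (\ref{two}) is at most $\pi(t,i)/2$. From (\ref{two}) and (\ref{s}) we get
$$
H\ge\tfrac14\,p^{-3-s\kappa}\pi(t,i)\ge m^{-\delta(\xi)-o(1)},\qquad
\delta(\xi)=\frac{I(\xi)+\frac{p\xi}{p-1}}{2-I(\xi)}.
$$
Thus any $\delta>\delta(\xi)$ is admissible.

At $\xi_0=1-1/p$ both $I$ and $I'$ vanish, so $\delta(\xi_0)=1/2$ and $\delta'(\xi_0)>0$. Hence $\delta(\xi)<1/2$ for $\xi$ slightly smaller than $\xi_0$. For $p=2$ we have $I(1/4)<0.189$, which gives $\delta(1/4)<0.381$. $\quad\blacksquare$

\bigskip
{\it Remarks}. 1). There are points of arbitrarily large degree with $m\le p-1$ and $D\,\hh(\alpha)\le2$. So the factor $1/D$ in Theorem 3 cannot be improved, even for bounded $m$. Imitating Salem's construction (see \cite{Sm}), consider
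$$
(x^{p-1}-\theta^2)\,C_{\theta^n}(x)-x,\qquad n\ge1.
$$
Its roots $x=\lambda y$ satisfy $\psi^n(y)=-u^2y/(1+uy^{p-1})$. By the contraction principle, this equation has a solution in each of the $p^n$ cosets of $u^nO$ in $O$. The Newton polygon shows that the remaining $p-1$ roots have $|x|=|\lambda|^2$, and thus $g(x)=2/(p-1)$. For them $|x^{p-1}-\theta^2|=|x|^{1-p^n}$, so different $n$ give different points. Their degrees tend to infinity, since there are only finitely many points of bounded degree and height.

2). Theorem 2 gives the conjectured bound (\ref{lehmer}) also for some families with unbounded $m$. Order the conjugates so that $g(\alpha_1)\ge g(\alpha_2)\ge\cdots$. If $g(\alpha_i)\le Bi^{-b}g(\alpha_1)$ for all $i$, with fixed $B$ and $b>2$, then $g(\alpha_1)$ is bounded below by a positive constant depending only on $p$, $B$ and $b$.

3). The dicritical disks are what separates our argument from (\ref{lehmer}). If (\ref{N}) held for every disk, it would give $N\le\sum_lp^{-l}e_l$ in place of (\ref{main}). They are also the reason for the restriction to prime fields. Over a constant field with $q$ elements a disk has $q$ successors, and the integrality of $r_b$ in Lemma 2 would require $q\mid a$, whereas the equation $d\omega=0$ gives only $p\mid a$.

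\end{document}
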